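\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheoremstyle{para}{9pt}{9pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\newtheoremstyle{thm}{9pt}{9pt}{\itshape}{}{\bfseries}{}{.5em}{\thmnumber{#2. }\thmname{#1}\thmnote{ #3}.}
\theoremstyle{para}
\newtheorem{para}{}[subsection]
\theoremstyle{thm}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{para}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Mh}{\hat{\mathbb{M}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
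\newcommand{\B}{\mathrm{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\BPS}{\mathrm{BPS}}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\ce}{\mathrm{ce}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\tot}{\mathrm{tot}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\lcm}{lcm}

\title{Poles at roots of unity and integrality\\ in intrinsic Donaldson--Thomas theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

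\begin{abstract}
The no-pole theorem of Bu, Ibáñez Núñez and Kinjo bounds the pole of the epsilon motives of an algebraic stack at $\LL=1$. We bound their poles at every root of unity, for all the stacks and stability measures to which that theorem applies. The bound is given by characteristic polynomials of automorphisms of special faces. It is sharp, and it holds in the Grothendieck ring, relative to the classes of stacks with finite stabilizers. The same bound holds for motivic Donaldson--Thomas invariants.

For symmetric oriented $(-1)$-shifted symplectic stacks, we also account for the poles that remain. We define motivic BPS invariants, prove that they have no poles, and prove a multiple cover formula. No good moduli space is needed.
\end{abstract}

\tableofcontents

\section{Introduction}
\addtocounter{subsection}{1}

\begin{para}
Bu, Ibáñez Núñez and Kinjo \cite{BIK} attach to an algebraic stack $\X$ with a stability measure $\mu$ a sequence of \emph{epsilon motives} $\epsilon^{(k)}_\X(\mu)$, and use them to define Donaldson--Thomas invariants. Classes of stacks live in a Grothendieck ring in which the class $\LL$ of the affine line and all cyclotomic polynomials $\Phi_d=\Phi_d(\LL)$ are inverted. Their \emph{no-pole theorem} \cite[Theorems~5.3.5 and~5.3.7]{BIK} shows that $\Phi_1=\LL-1$ is needed at most $k$ times in the denominator of $\int_\X\epsilon_\X^{(k)}(\mu)$. It allows arbitrary powers of the other $\Phi_d$. In this paper we control the whole denominator.

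Let $\OO(\X)$ be the span, over Laurent polynomials in $\LL$, of the classes of stacks over $\X$ with finite stabilizers. We call its elements \emph{orbifold motives}, and regard them as the motives without poles. Over $\mathbb{C}$, for instance, their Hodge--Deligne series are Laurent polynomials. For a connected stack $\X$ of finite rank, put
\begin{equation}\label{eq-Dk}
D_k=\lcm\bigl\{\det(\LL-w\mid F_\alpha)\bigm| \alpha\text{ a special face},\ w\in\Aut(\alpha),\ \dim F_\alpha^w\le k\bigr\}.
\end{equation}
Here $F_\alpha$ is the $\QQ$-vector space underlying $\alpha$, and the finite group $\Aut(\alpha)$ plays the role of a relative Weyl group. The determinants are products of cyclotomic polynomials and have bounded degree, so there are finitely many of them.

\begin{theorem*}[A]
Let $\X$ be a connected stack satisfying the assumptions of \cite[\S5.2.2]{BIK}, over any base, and let $\mu$ be a permissible stability measure. Then for every $k\ge0$,
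\[
D_k\cdot\epsilon_\X^{(k)}(\mu)\in\OO(\X).
\]
\end{theorem*}

This is Theorem~\ref{thm-main}. The exponent of $\LL-1$ in $D_k$ is at most $k$, which gives back the bound of \cite{BIK}. In \S\ref{sec-sharp} we show that $\OO(\X)$ cannot be replaced by a smaller module, and that for every $d\ge2$, each exponent of $\Phi_d$ in $D_k$ is attained by some stack.
\end{para}

\begin{para}[An example]\label{para-G2}
For the classifying stack of the group $G_2$, we have $D_0=\Phi_2^2\Phi_3\Phi_6$. The factors come from the five non-trivial rotations in the Weyl group. For the canonical measure, the lowest motivic Donaldson--Thomas invariant has Hodge--Deligne series
\[
\frac{\LL}{12}\Bigl(\frac1{\Phi_2^2}+\frac2{\Phi_3}+\frac2{\Phi_6}\Bigr),
\]
as we compute in \S\ref{para-G2-proof}. Its denominator is exactly $D_0$, and each rotation contributes one fraction. Theorem~C below gives such an expansion in general.
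\end{para}

\begin{para}[Motivic Donaldson--Thomas invariants]
Now let $\X$ underlie an oriented $(-1)$-shifted symplectic stack over an algebraically closed field $\KK$ of characteristic zero, as in \cite[\S6.2]{BIK}. The invariants $\DT^{(k),\mot}_\X(\mu)$ are obtained by integrating the epsilon motives against the motivic Behrend function. Write $D_k^\circ$ for the part of $D_k$ prime to $\LL-1$, and $\OO^\mon$ for orbifold motives with monodromy.

\begin{theorem*}[B]
We have $D_k^\circ\cdot\DT^{(k),\mot}_\X(\mu)\in\OO^\mon(\KK)$. In particular, the motivic invariant has an Euler characteristic. This equals the numerical invariant if all stabilizers are connected.
\end{theorem*}

This is Theorem~\ref{thm-dt}.
\end{para}

\begin{para}[The multiple cover formula]
Call $\X$ \emph{symmetric} if at every point $x$, the virtual representation $T_x\X-\operatorname{Lie}\Aut(x)$ is self-dual on each torus of $\Aut(x)$. For a moduli stack of objects in a $3$-Calabi--Yau category, this says that the Euler form vanishes between the summands of each object.

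For such a stack we define a class $\BPS_{\alpha,H}$ for each special face $\alpha$ and each subgroup $H\subset\Aut(\alpha)$. The definition is an alternating sum of integrals of motivic Behrend functions of stacks of graded points, and involves no stability measure. The maximal central face gives the \emph{motivic BPS invariant} $\BPS_\X$. We also use a polynomial $\Delta(H,F_\alpha)$, equal to $\det(\LL-w)$ when $H$ is generated by $w$.

\begin{theorem*}[C]
Let $\X$ be symmetric. Then all the $\BPS_{\alpha,H}$ are orbifold motives, and $\BPS_\X$ is an orbifold motive with integer coefficients. For every stability measure $\mu$ supported on chambers,
\[
\DT^{(k),\mot}_\X(\mu)=(\LL^{1/2}-\LL^{-1/2})^k\sum_{\alpha}\ \sum_{\substack{H\subset\Aut(\alpha)\\ \dim F_\alpha^H=k}}\frac{\LL^{\dim\alpha/2}\cdot\BPS_{\alpha,H}}{[\Aut(\alpha):H]\cdot\Delta(H,F_\alpha)},
\]
where $\alpha$ runs over isomorphism classes of special faces.
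\end{theorem*}

This is proved in Theorems~\ref{thm-integrality} and~\ref{thm-cover}. Non-cyclic subgroups have to be included in the Grothendieck ring, but they contribute nothing to the Hodge realization. For moduli of sheaves and $k=1$, the cyclic groups that appear permute $m$ equal classes, and give the familiar factor $(\LL^{1/2}-\LL^{-1/2})/(\LL^{m/2}-\LL^{-m/2})$.
\end{para}

\begin{para}[Earlier work]
At $\LL=1$, the no-pole theorem is due to Joyce \cite{J3} for abelian categories, with another proof by Behrend and Ronagh \cite{BR}. Bu \cite{Bu1} treated self-dual categories, and \cite{BIK} treats general stacks. We take one vanishing statement from \cite{BIK} as an input; see \S\ref{para-input}.

Absence of poles and integrality for $3$-Calabi--Yau categories were conjectured by Kontsevich and Soibelman \cite{KS1}; see also Joyce and Song \cite{JS}. For quivers, with or without potential, integrality theorems are proved in \cite{KS2,MR,DM}. For general stacks, the closest results are the cohomological integrality theorems of Hennecart \cite{Hen}, of Bu, Davison, Ibáñez Núñez, Kinjo and P\u{a}durariu \cite{BDIKP}, and of Hennecart and Kinjo \cite{HK}. They concern symmetric stacks over $\mathbb{C}$ with good moduli spaces, and they control poles in the Hodge realization. A multiple cover formula based on \cite{BDIKP} is announced in \cite[\S1.1.10]{BIK}.

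Theorems~A and~B need no symmetry. All three theorems hold in the Grothendieck ring and need no good moduli space. On the other hand, we obtain no decomposition of cohomology, and we do not compare our BPS invariants with the BPS cohomology of \cite{BDIKP,HK}.
\end{para}

\begin{para}[The method]
The main tool is a localization theorem, Theorem~\ref{thm-local}. It bounds the denominator of a motive in terms of its fixed loci under tori, each taken together with a finite group acting on the torus. The link between poles at $\Phi_d$ and non-split tori is familiar from the work of Broué and Malle \cite{BM} on finite reductive groups. Our integrality theorem is then an analogue of Brown's congruence \cite{Brown} for the poset of $p$-subgroups, and its proof uses Quillen's contraction \cite{Quillen}.

We use Burnside rings to compute with tori, as do Rökaeus \cite{Rok} and Bergh \cite{Bergh}. The last step of Theorem~\ref{thm-torus} is modelled on Bouc's deflation of idempotents \cite{Bouc}. Vanishing cycles of quadratic forms are used in \cite{BDIKP} to treat orthogonal stacks. We use them in the same spirit, and reach all symmetric stacks by an Adams operation.
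\end{para}

\begin{para}[Conventions]
As in \cite{BIK}, the base $S$ is a quasi-separated, locally noetherian algebraic space. Stacks are quasi-separated and locally of finite type over $S$, with affine stabilizers and separated inertia. Quotients are stack quotients. The coefficient ring $A$ is a commutative $\QQ$-algebra unless we say otherwise.
\end{para}

\section{Faces and motives}

\subsection{Equivariant faces}

\begin{para}[Faces]
We recall some facts from \cite{BHIK}, summarized in \cite[\S2]{BIK}. Let $\X$ have quasi-compact graded points, and let $F$ be a finite-dimensional $\QQ$-vector space. The stack $\Grad^F(\X)$ classifies points $x$ together with a homomorphism to $\Aut(x)$ from a torus with rational cocharacter space $F$. A \emph{face} $\alpha$ consists of such a space $F_\alpha$ and a connected component $\X_\alpha\subset\Grad^{F_\alpha}(\X)$. A morphism $\alpha\to\alpha'$ is a linear map along which $\alpha'$ restricts to $\alpha$. We write $\tot\colon\X_\alpha\to\X$ for the forgetful morphism.

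For a representable morphism $\Z\to\X$, let $\Z_\alpha\subset\Grad^{F_\alpha}(\Z)$ be the preimage of $\X_\alpha$. The fibres of $\Z_\alpha\to\X_\alpha$ are the fixed loci of the torus in the fibres of $\Z\to\X$.

A face is \emph{non-degenerate} if its homomorphisms have finite kernel. Morphisms between two such faces are injective and finite in number. Every face has a universal morphism $\alpha\to\alpha^\spc$ to a \emph{special} face, and $\X_{\alpha^\spc}\simeq\X_\alpha$. Special faces are non-degenerate. If $\X$ is quasi-compact, there are finitely many up to isomorphism. If $\X$ is connected, there is an initial one $\alpha_\ce$, whose dimension is the central rank $\crk\X$.
\end{para}

\begin{para}[Equivariant faces]
An \emph{equivariant face} $(\alpha,H)$ is a face $\alpha$ with an action of a finite group $H$, which need not be faithful. Then $H$ acts on $\alpha^\spc$, and it acts on each $\Z_\alpha$ over $\Z$ by precomposition. We write $\alpha^H$ for the restriction of $\alpha$ to $F_\alpha^H$.
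\end{para}

\begin{lemma}\label{lem-fixed}
If $\alpha$ is special, then so is $\alpha^H$.
\end{lemma}

\begin{proof}
The inclusion $\alpha^H\to\alpha$ extends uniquely to a morphism $i\colon(\alpha^H)^\spc\to\alpha$. Uniqueness gives $h\circ i=i$ for all $h\in H$. So the injective map $i$ has image $F_\alpha^H$.
\end{proof}

\begin{para}[The polynomial $\Delta$]
For a rational representation $F$ of a finite group $H$, let $m_d(H,F)$ be the largest multiplicity in $F\otimes\mathbb{C}$ of a character $H\to\mathbb{C}^\times$ of order exactly $d$, or $0$ if there is no such character. Put
\[
\Delta(H,F)=\prod_{d\ge1}\Phi_d^{\,m_d(H,F)}.
\]
This depends only on the image of $H$ in $\GL(F)$. If $F\subset F'$, then $\Delta(H,F)$ divides $\Delta(H,F')$. If $H$ is generated by $w$, then $\Delta(H,F)=\det(\LL-w\mid F)$.
\end{para}

\subsection{Orbifold motives}

\begin{para}[Rings of motives]
We use two rings from \cite[\S3]{BIK}. The ring $\mathbb{M}(\X;A)$ is spanned by representable morphisms $\Z\to\X$, modulo cut and paste. The ring $\Mh(\X;A)$ is the Grothendieck ring of schemes over $\X$, with $\LL$ and all $\LL^n-1$ inverted. Locally finite sums are allowed in both.

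Every quasi-compact morphism $\Y\to\X$, representable or not, has a class in $\Mh(\X;A)$. To define it, one stratifies $\Y$ by stacks $U/\GL(n)$ with $U$ quasi-affine, and adds up the classes $[U]/[\GL(n)]$. A torsor under $\GL(n)$, or under a vector bundle of rank $r$, multiplies the class of its base by $[\GL(n)]$, or by $\LL^r$. We use the same symbol for an element of $\mathbb{M}(\X;A)$ and its image in $\Mh(\X;A)$.
\end{para}

\begin{para}[Orbifold motives]
For any commutative ring $A$, let $\OO(\X;A)\subset\Mh(\X;A)$ consist of the locally finite $A[\LL^{\pm1}]$-linear combinations of classes $[\Y\to\X]$, where $\Y$ is quasi-compact and has finite stabilizers. These modules are preserved by pushforward, and by multiplication by classes of representable morphisms.

Suppose $A$ is a $\QQ$-algebra, and let $y\in\Mh(\X;A)$ have quasi-compact support. The polynomials $p\in\QQ[\LL]$ with $py\in\OO(\X;A)$ form an ideal, which contains a product of cyclotomic polynomials. Its monic generator is the \emph{denominator} $\den(y)$. The exponent of $\Phi_d$ in it is denoted by $\ord_d(y)$.
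\end{para}

\begin{para}[Monodromy]\label{para-mon}
Over $\KK$, there is also the ring $\Mh^\mon(\X;A)$ of motives with an action of $\hat\mu=\lim\mu_m$; see \cite[\S6.2.2]{BIK}. If $\mu_m$ acts on $Z$ and $Z'$, their product in this ring is
\begin{equation}\label{eq-fermat}
[Z]\cdot[Z']=[C_0\times^{\mu_m^2}(Z\times_\X Z')]-[C_1\times^{\mu_m^2}(Z\times_\X Z')],
\end{equation}
where $C_i=\{s^m+t^m=i\}\subset\Gm^2$. It is the fibre product when one action is trivial.

Suppose that a group $\Gamma\subset\GL(n)$ acts on an algebraic space $Y$, with a morphism $Y/\Gamma\to\X$ and a commuting action of $\mu_m$ over $\X$. Then $Y/\Gamma$ has the monodromic class $[Y\times^\Gamma\GL(n)]/[\GL(n)]$. We define $\OO^\mon(\X;A)$ as before, using the classes for which $\Gamma$ acts with finite stabilizers. By \eqref{eq-fermat}, it is stable under multiplication by representable classes.

All of \S3 holds in this setting too, with the same proofs. The monodromy acts only on the spaces called $Y$ and $Z_i$ there, and commutes with every construction.
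\end{para}

\begin{lemma}\label{lem-monomial}
Let $N_n=\Gm^n\rtimes S_n\subset\GL(n)$. In $\Mh(S;\ZZ)$, we have $[\B S_n]=1$ and $[\GL(n)/N_n]=\LL^{n(n-1)}$.
\end{lemma}

\begin{proof}
The identity $[\B S_n]=1$ holds over every field, by Ekedahl \cite[Theorem~4.3]{Ek}. The identity over $\QQ$ spreads out to some $\ZZ[1/r]$, whose complement consists of finitely many fields. So it holds over $\ZZ$, and hence over $S$.

Put $b_n=[\B N_n]$. Stratifying the vector bundle $\mathbb{A}^n/N_n$ by the number $j$ of vanishing coordinates gives $\LL^nb_n=\sum_{j=0}^nb_j[\B S_{n-j}]=\sum_{j=0}^nb_j$; compare \cite{Bergh}. Thus $(\LL^n-1)b_n=\LL^{n-1}b_{n-1}$. Since $[\GL(n)]=\LL^{n-1}(\LL^n-1)[\GL(n-1)]$, induction gives $[\GL(n)/N_n]=[\GL(n)]\,b_n=\LL^{n(n-1)}$.
\end{proof}

\subsection{Burnside idempotents}

\begin{para}\label{para-burnside}
Let $H$ be a finite group. Its rational Burnside ring is the ring of conjugation-invariant $\QQ$-valued functions on the subgroups of $H$, where a finite $H$-set $X$ gives the function $K\mapsto|X^K|$; see \cite{Bouc}. Let $e_H$ be the function that is $1$ at $H$ and $0$ elsewhere. Evaluating on subgroups shows that every element $x$ satisfies
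\begin{equation}\label{eq-burnside}
x=\sum_{K\subset H}\frac{x(K)}{[H:K]}\operatorname{Ind}_K^He_K .
\end{equation}

For a stack $\Y$ over $\B H$, the assignment $X\mapsto[\Y\times_{\B H}X/H]$ is a ring homomorphism to $\Mh(\Y;A)$. If $\Y$ also lies over $\X$, we write $x[\Y]$ for the pushforward to $\X$ of the image of $x$. The element $e_H$ restricts to zero on proper subgroups. So \emph{$e_H[\Y]=0$ whenever $\Y\to\B H$ factors through $\B K$ for a proper subgroup $K$.}
\end{para}

\begin{para}[Transitive subgroups]
Let $t_n$ be the indicator function of the transitive subgroups of $S_n$. Then
\[
t_n=\sum_{r\ge1}\frac{(-1)^{r-1}}{r}\sum_{\substack{n_1+\dots+n_r=n\\ n_i>0}}S_n/(S_{n_1}\times\dots\times S_{n_r}).
\]
Indeed, at a subgroup with $j$ orbits, the inner sum counts surjections from a $j$-element set to an $r$-element set. So the total is $j!$ times the coefficient of $z^j$ in $\log(\exp z)$. By Lemma~\ref{lem-monomial}, $t_n[\B S_n]$ is the coefficient of $z^n$ in $-\log(1-z)$, that is,
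\begin{equation}\label{eq-tn}
t_n[\B S_n]=1/n .
\end{equation}
\end{para}

\section{Poles of motives}

\subsection{Quotients by tori}

\begin{para}
In this section, $T$ is a split torus with an action of a finite group $H$, and $Y$ is a quasi-compact algebraic space with an action of $T\rtimes H$. We write $\Y=Y/(T\rtimes H)$ and fix a morphism $\Y\to\X$. For a finite $H$-set $X$, put $p_X=\prod_O(\LL^{|O|}-1)$, where $O$ runs over the orbits.
\end{para}

\begin{lemma}\label{lem-perm}
For any $H$-equivariant homomorphism $T\to\Gm^X$, we have
\[
e_H[(Y\times\Gm^X)/(T\rtimes H)]=p_X\cdot e_H[\Y].
\]
\end{lemma}

\begin{proof}
Stratify the vector bundle $(Y\times\mathbb{A}^X)/(T\rtimes H)$ over $\Y$ by the $H$-orbit of the set $I\subset X$ of non-zero coordinates. If $I$ is not $H$-stable, then $e_H$ kills the stratum. Hence
\[
\LL^{|X|}e_H[\Y]=\sum_{I\text{ stable}}e_H[(Y\times\Gm^I)/(T\rtimes H)].
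\]
Since $\LL^{|X|}=\sum_{I\text{ stable}}p_I$, the result follows by induction on $|X|$.
\end{proof}

\begin{theorem}\label{thm-torus}
Let $F$ be an $H$-stable space of rational cocharacters of $T$ that contains every cocharacter fixing a point of $Y$. Then $\den(e_H[\Y])$ divides $\Delta(H,F)$.
\end{theorem}

\begin{proof}
Put $y=e_H[\Y]$ and fix $d\ge1$. We show that $\ord_d(y)\le m_d(H,F)$. Let $v_d$ be the valuation at $\Phi_d$.

\emph{Step 1.} Let $X,X'$ be finite $H$-sets with an embedding of representations $F\oplus\QQ X'\hookrightarrow\QQ X$. We claim that
\begin{equation}\label{eq-bound}
\ord_d(y)\le\max\{0,\ v_d(p_X/p_{X'})\}.
\end{equation}
Let $T'=T\times\Gm^{X'}$ act on $Y$ through $T$, and put $y'=e_H[Y/(T'\rtimes H)]$. Lemma~\ref{lem-perm}, applied to the projection $T'\to\Gm^{X'}$, gives $y=p_{X'}y'$. Extend the given embedding equivariantly to all rational cocharacters of $T'$, and clear denominators. This gives a homomorphism $T'\to\Gm^X$ for which $T'$ acts on $Y\times\Gm^X$ with finite stabilizers. By the lemma again, $p_Xy'=(p_X/p_{X'})\,y$ is an orbifold motive. So $\den(y)$ divides the numerator of $p_X/p_{X'}$ in lowest terms, as claimed.

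\emph{Step 2.} Call a representation $V$ \emph{negligible} if there is an embedding $V\oplus\QQ X'\hookrightarrow\QQ X$ with $v_d(p_X/p_{X'})=0$. Direct sums of negligible representations are negligible.

Let $N\subset H$ be the normal subgroup generated by all subgroups of index divisible by $d$. If $N$ acts non-trivially on an irreducible representation $V$, then so does one of these subgroups $K$. Then $V\oplus\QQ[H/K]$ embeds in $\QQ H$, so $V$ is negligible. Hence the complement of $F^N$ in $F$ is negligible.

Call $H$ \emph{polar} if $d$ divides $[H:N]$. If $H$ is not polar, then $F^N$ is also negligible, as it embeds in a sum of copies of $\QQ[H/N]$. In that case $\ord_d(y)=0$.

From now on let $H$ be polar. Then $[H:N]=d$. Otherwise, for a prime $p$ dividing $[H:N]/d$, the preimage of a subgroup of order $p$ in $H/N$ would have index divisible by $d$ without lying in $N$.

Suppose that $H/N$ is cyclic, with generator $w$. Rational representations of cyclic groups are virtual permutation representations, so $F^N\oplus\QQ X'\simeq\QQ X$ for some $H/N$-sets $X,X'$. Then $p_X/p_{X'}=\det(\LL-w\mid F^N)$. Its valuation is the multiplicity of a faithful character of $H/N$, and \eqref{eq-bound} gives the required bound.

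\emph{Step 3.} Suppose that $H/N$ is not cyclic. We show that $\ord_d(y)=0$.

First, in a polar group, \emph{every subgroup $K$ of index dividing $d$ contains $N$}. Indeed, $|N|$ divides $|K|$. So for each prime $p$, the group $K$ has a subgroup whose order is the $p$-part of $|N|$. Its index in $H$ is divisible by $d$, so it lies in $N$. Hence $|N|$ divides $|K\cap N|$.

A group of order $d$ with exactly one subgroup of each index dividing $d$ is cyclic. So there is a divisor $n$ of $d$ for which the number $s$ of subgroups of index $n$ in $H/N$ is not $1$. By the previous paragraph, $H$ also has $s$ subgroups of index $n$.

Let $S_n$ act trivially on $T$ and $Y$, and apply \eqref{eq-burnside} to the element $e_H\,t_n$ for the group $H\times S_n$. With \eqref{eq-tn}, this gives
\[
\frac yn=\sum_K\frac{e_K[Y/(T\rtimes K)]}{[H\times S_n:K]},
\]
where $K\subset H\times S_n$ surjects onto $H$ and acts transitively on $\{1,\dots,n\}$. The subgroups with $K\cap S_n=1$ are the graphs of the $s\,(n-1)!$ transitive homomorphisms $H\to S_n$. Together they contribute $sy/n$.

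No other $K$ is polar. For suppose it were, with corresponding subgroup $N_K$. The preimage of $N$ in $K$ has index $d$, so $K\cap S_n\subset N_K$. The stabilizers of $1,\dots,n$ have index $n$ in $K$, so they contain $N_K$. This forces $K\cap S_n=1$.

By Step~2, the other terms therefore have $\ord_d=0$. Hence $\ord_d((1-s)y)=0$, and $s\ne1$.
\end{proof}

\subsection{The localization theorem}

\begin{para}[Systems of motives]\label{para-systems}
A \emph{system} on $\X$ is a family $c$ of elements $c_{\alpha,H}\in\Mh(\X_\alpha/H;A)$, indexed by all equivariant faces. Its values at the faces of dimension zero, with $H=1$, form an element $c_0\in\Mh(\X;A)$.

A representable morphism $\Z\to\X$ with $\Z$ quasi-compact gives the system $[\Z_\alpha/H]$. We call a system \emph{geometric} if it is a finite $A[\LL^{\pm1}]$-linear combination of these. We call it \emph{special} if $c_{\alpha^\spc,H}=c_{\alpha,H}$ under the isomorphism $\X_{\alpha^\spc}/H\simeq\X_\alpha/H$, for all $(\alpha,H)$.

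The functor $\Grad^F$ commutes with fibre products and stratifications. It also commutes with quotients by finite groups, because tori are connected. So geometric systems are stable under products, including \eqref{eq-fermat}, and under pullback and pushforward along quasi-compact representable morphisms. In particular, being geometric can be checked on the strata of a finite stratification.
\end{para}

\begin{theorem}\label{thm-local}
Let $c$ be a geometric system on $\X$.
\begin{enumerate}
\item[\textup{(i)}] The polynomial $\den(c_0)$ divides every common multiple of the polynomials $\Delta(H,F_\alpha)$, where $\alpha$ is non-degenerate and $e_H\cdot c_{\alpha,H}\neq0$.
\item[\textup{(ii)}] Let $\X$ be connected, and let $A$ be any commutative ring. Suppose that $c_{\alpha,H}=0$ whenever $\alpha$ is non-degenerate and has no morphism to $\alpha_\ce$. Then $(\LL-1)^{\crk\X}\,c_0\in\OO(\X;A)$.
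\end{enumerate}
\end{theorem}

\begin{proof}
Multiplying $c$ by the system of a locally closed substack preserves all vanishing. So we may assume that $c=\sum_ia_i[Z_i/G]$, where $G=\GL(n)$ and the $Z_i/G$ lie over a locally closed substack $U/G\subset\X$. Let $T\subset G$ be the diagonal torus. Since $Z_i/N_n=(Z_i\times G/N_n)/G$, Lemma~\ref{lem-monomial} gives
\begin{equation}\label{eq-abelian}
\LL^{n(n-1)}c_0=\sum_ia_i[Z_i/(T\rtimes S_n)].
\end{equation}

The \emph{type} of a point of $Z_i$ is the pair $\xi=(F,\alpha)$, where $F\subset\QQ^n$ is the rational cocharacter space of its stabilizer in $T$, and $\alpha$ is the resulting face of $\X$ on $F$. This face is non-degenerate. At a generic point of a reduced subspace, the stabilizer is a subgroup of the split torus $T$. It is therefore defined over $\ZZ$, and it spreads out to the stabilizer on a neighbourhood. By noetherian induction, finitely many types occur, and the locus $Z_i^\xi$ of type $\xi$ is constructible. We regard this locus as a disjoint union of locally closed subspaces.

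The group $S_n$ permutes the types that occur. We order them by setting $\xi\le\xi'$ if $F\subset F'$ and $\alpha=\alpha'|_F$. For a subgroup $K\subset S_n$ fixing $\xi$, define elements of $\Mh(\X\times\B K;A)$ by
\[
u(\xi,K)=\sum_ia_i[Z_i^{\xi}/(T\rtimes K)],\qquad v(\xi,K)=\sum_ia_i[Z_i^{\ge\xi}/(T\rtimes K)].
\]
Writing $K_{\xi'}$ for the stabilizer of $\xi'$, we have
\begin{equation}\label{eq-uv}
v(\xi,K)=\sum_{\xi'\ge\xi\ \mathrm{mod}\ K}\operatorname{Ind}_{K_{\xi'}}^Ku(\xi',K_{\xi'}).
\end{equation}
Let $U'$ be the open and closed part of the fixed locus of $F$ in $U$ on which the face is $\alpha$. There is a morphism $U'/(T\rtimes K)\to\X_\alpha/K$, and $Z_i^{\ge\xi}$ is the fixed locus of $F$ in the preimage of $U'$. So $v(\xi,K)$ is obtained from $c_{\alpha,K}$ by a pullback and a pushforward, both over $\B K$.

(i) By \eqref{eq-abelian} and \eqref{eq-burnside}, $c_0$ is a $\QQ[\LL^{\pm1}]$-linear combination of pushforwards of elements $e_Ku(\xi,K)$. By Theorem~\ref{thm-torus}, the denominator of such a term divides $\Delta(K,F)$. Suppose that the term is non-zero. Choose a maximal $K$-fixed type $\xi'\ge\xi$ with $e_Ku(\xi',K)\ne0$. Since $e_K$ kills properly induced terms, \eqref{eq-uv} gives $e_Kv(\xi',K)=e_Ku(\xi',K)\neq0$. Hence $e_Kc_{\alpha',K}\ne0$. As $\Delta(K,F)$ divides $\Delta(K,F')$, this proves (i).

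(ii) If $\alpha$ has no morphism to $\alpha_\ce$, the same holds for every larger type. By \eqref{eq-uv} and descending induction, $u(\xi,K)=0$ for all such $\xi$ and all $K$.

For the remaining types, $\alpha^\spc\simeq\alpha_\ce$. This face has no non-trivial automorphisms, so $K$ acts trivially on $F$, and $\dim F\le\crk\X$. Choose a $K$-invariant homomorphism $T\to\Gm^{\dim F}$ that is injective on $F$. The associated torsor over $Z_i^\xi/(T\rtimes K)$ has finite stabilizers, and its class is $(\LL-1)^{\dim F}$ times that of its base. Now use \eqref{eq-abelian}.
\end{proof}

\section{Epsilon motives}

\subsection{The no-pole theorem at roots of unity}

\begin{para}[Assumptions]\label{para-input}
Let $\X$ be a connected stack of finite rank, with quasi-compact filtered points and finite cotangent weights. Let $\mu$ be a permissible stability measure, and let $a$ be a constructible function on $\X$. We need two properties of the motive $\epsilon=\epsilon^{(k)}_\X(a,\mu)\in\mathbb{M}(\X;A)$.
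\begin{enumerate}
\item[(E1)] It is a locally finite linear combination of classes of locally closed substacks of the components $\X_\sigma^+\subset\Filt^C(\X)$ of stacks of filtered points, where $C$ is a cone. This holds by its definition \cite[\S5.2.3]{BIK}.
\item[(E2)] For a non-degenerate face $\beta$ with $\dim\beta>k$, the graded pullback $\beta^\star\colon\mathbb{M}(\X;A)\to\mathbb{M}(\X_\beta;A)$, $[\Z]\mapsto[\Z_\beta]$, sends $\epsilon$ to zero. This is shown in the proof of \cite[Theorem~5.3.7]{BIK}.
\end{enumerate}
\end{para}

\begin{theorem}\label{thm-main}
With $D_k$ as in \eqref{eq-Dk}, we have $D_k\cdot\epsilon^{(k)}_\X(a,\mu)\in\OO(\X;A)$.
\end{theorem}

\begin{proof}
Choose a locally finite stratification of $\X$ with quasi-compact strata. Multiplying $\epsilon$ by the class of a stratum preserves (E1) and (E2). So we may assume that $\epsilon$ has quasi-compact support. It then defines a geometric system $c$.

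This system is special. Indeed, $\Grad$ commutes with $\Filt$, so $\Filt^C(\X)_\alpha\simeq\Filt^C(\X_\alpha)$, and this does not change when $\alpha$ is replaced by $\alpha^\spc$. The same follows for the locally closed substacks in (E1).

Let $(\alpha,H)$ be an equivariant face with $\alpha$ special, and put $\beta=\alpha^H$. The canonical lift $\tilde\alpha$ of $\alpha$ to $\X_\beta$ is $H$-equivariant. Taking fixed points in two stages gives $\Z_\alpha/H\simeq(\Z_\beta)_{\tilde\alpha}/H$. So the map $[\Z]\mapsto[\Z_\alpha/H]$ factors through $\beta^\star$. By (E2), $c_{\alpha,H}=0$ unless $\dim F_\alpha^H\le k$.

For a non-degenerate face $\alpha$, the polynomial $\Delta(H,F_\alpha)$ divides $\Delta(H,F_{\alpha^\spc})$. By Theorem~\ref{thm-local}(i), it therefore suffices to show that $\Delta(H,F_\alpha)$ divides $D_k$ when $\alpha$ is special and $\dim F_\alpha^H\le k$.

Let $\chi$ be a character of $H$ of order $d$, with kernel $N$, and let $w$ generate $H/N$. By Lemma~\ref{lem-fixed}, $\alpha^N$ is special. The element $w$ acts on it with fixed space $F_\alpha^H$, so $\det(\LL-w\mid F_\alpha^N)$ divides $D_k$. The exponent of $\Phi_d$ in this determinant is the multiplicity of $\chi$ in $F_\alpha\otimes\mathbb{C}$.
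\end{proof}

\subsection{Sharpness}\label{sec-sharp}

\begin{para}[Orbifolds are needed]
If $\X$ has finite stabilizers, then $D_0=1$ and $\epsilon_\X^{(0)}=[\X]$. So the class of every connected quasi-compact stack with finite stabilizers occurs as $D_0\int_\X\epsilon^{(0)}_\X$. Thus $\OO(S;A)$ is the smallest $A[\LL^{\pm1}]$-module, closed under locally finite sums, that contains all the integrals $D_k\int_\X\epsilon^{(k)}_\X(\mu)$.
\end{para}

\begin{para}[The exponents are attained]
Work over $\mathbb{C}$, and fix $k\ge0$, $d\ge2$ and $r\ge1$. Let $T$ be the torus with cocharacter lattice $\ZZ[\zeta_d]^r$, on which $\mu_d$ acts by multiplication. Put $\X=\B\Gm^k\times\B(T\rtimes\mu_d)$.

There are two special faces. One is $\QQ^k$, and the other is the maximal face, with automorphism group $\mu_d$. There is only one stability measure, and $\epsilon_\X^{(k)}=[\X]-\frac1d[\B(\Gm^k\times T)]$. By Molien's formula, the Hodge--Deligne series of its integral is
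\[
\frac{1}{d\,(\LL-1)^k}\sum_{e\mid d,\ e>1}\frac{\varphi(e)}{\Phi_e^{\,r\varphi(d)/\varphi(e)}},
\]
where $\varphi$ is Euler's function. The denominator of this rational function is exactly $D_k$, in which $\Phi_d$ has exponent $r$. Stacks with finite stabilizers have finite-dimensional rational cohomology with compact supports, so $\den(\epsilon^{(k)}_\X)=D_k$. We do not claim equality for every stack.
\end{para}

\section{Donaldson--Thomas invariants}

\subsection{Vanishing cycles and graded points}

\begin{para}[Assumptions]
From now on we work over $\KK$, with monodromic motives. Let $\mathfrak{X}$ be a connected, quasi-compact, oriented $(-1)$-shifted symplectic stack, with classical truncation $\X$. As in \cite[\S6.2.1]{BIK}, we assume that $\X$ has quasi-compact filtered points, and has a representable Nisnevich cover by quotients of affine schemes by reductive groups. The stacks $\X_\alpha/H$ then have such covers too. They are d-critical, with the structure pulled back from $\X$. By definition,
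\[
\DT_\X^{(k),\mot}(\mu)=(\LL^{1/2}-\LL^{-1/2})^k\int_\X\epsilon_\X^{(k)}(\mu)\cdot\nu_\X^\mot .
\]
\end{para}

\begin{para}[The motivic Behrend function]
We recall the following from \cite{BJM}, \cite[\S5]{BBBJ} and \cite[\S2]{Bu2}. A $\mu_2$-torsor $Q$ has a class $\Upsilon(Q)=\LL^{-1/2}(1-[Q])$, where $\LL^{1/2}=1-[\mu_2]$. It satisfies $\Upsilon(Q\otimes Q')=\Upsilon(Q)\Upsilon(Q')$.

A function $f$ on a smooth variety $U$ has a motivic nearby cycle $\psi_f$, which is zero on components where $f=0$. It commutes with smooth pullback, and so descends to quotient stacks. Let $p\colon X\to\X$ be smooth of relative dimension $e$, and let $X=\Crit(f)\subset U$ be a critical chart. Then
\begin{equation}\label{eq-chart}
p^*\nu^\mot_\X=\LL^{(e-\dim U)/2}\cdot\Upsilon(Q_U)\cdot(1-\psi_f)|_X,
\end{equation}
where $Q_U$ compares the orientation of $X$ with the square root $K_U$.

In particular, let $(E,q)$ be an orthogonal bundle on a smooth variety, and let $\ori(E)$ be its torsor of orientations. On the zero section,
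\begin{equation}\label{eq-quadric}
1-\psi_q=\LL^{\rk E/2}\cdot\Upsilon(\ori(E)).
\end{equation}
\end{para}

\begin{para}[The minimal vanishing cycle]\label{para-phi}
Over the strata of a suitable stratification, the tangent spaces of $\X$ and the Lie algebras of its stabilizers form vector bundles $T_\X$ and $\mathfrak{g}$. Put $\EE=T_\X-\mathfrak{g}$. On these strata, the canonical bundle has a distinguished square root $(\det\EE)^{-1}$. It is compatible with smooth pullback, and equals $K_U$ at points of a chart where the Hessian of $f$ vanishes \cite[Theorems~2.28 and~2.56]{Jd}. The orientation differs from it by a $\mu_2$-torsor $Q$, defined on the strata. Following \cite{KS1}, write
\begin{equation}\label{eq-phi}
\nu_\X^\mot=\LL^{-\rk\EE/2}\cdot\Upsilon(Q)\cdot\phi_\X .
\end{equation}

By \eqref{eq-chart}, the class $\phi_\X$ so defined is independent of the orientation and commutes with smooth pullback. It equals $1-\psi_f$ on the locus of a chart where the Hessian vanishes. Orientations exist Zariski locally on schemes. So the descent that constructs $\nu^\mot$ in \cite[Theorem~2.5.4]{Bu2} also defines $\phi_{\X_\alpha/H}$, without any choice of orientation.
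\end{para}

\begin{lemma}\label{lem-rank}
Let $E$ be a vector bundle on a quasi-compact stack. On each stack of graded points, write $E=E^\fix\oplus E^\mov$ for its parts of zero and non-zero weight. Then the systems $\LL^{\rk E^\fix}$ and $\LL^{-\rk E^\fix}$ are geometric over $\ZZ$.
\end{lemma}

\begin{proof}
The first, say $z$, is the system of the total space of $E$. It satisfies $\prod_{j=0}^{\rk E}(z-\LL^j)=0$. The constant term of this equation is a unit, so $z^{-1}\in\ZZ[\LL^{\pm1}][z]$.
\end{proof}

\begin{lemma}\label{lem-nearby}
Let $G=\GL(n)$ act on a smooth quasi-projective variety $U$, and let $f$ be an invariant function. Then the nearby cycles of $f$ on the stacks $(U/G)_\alpha/H$ form a geometric system over $\ZZ$.
\end{lemma}

\begin{proof}
Discard the components on which $f=0$. Choose an equivariant log resolution $Y\to U$ of $f$ that is an isomorphism over $f\ne0$, and write $\operatorname{div}f=\sum m_iE_i$. Each $E_i$ is $G$-stable, as $G$ is connected.

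For $I\ne\varnothing$, let $E_I^\circ$ be the locus lying on exactly the divisors $E_i$ with $i\in I$, and put $m_I=\gcd_{i\in I}m_i$. There is a canonical étale $\mu_{m_I}$-cover $\tilde E_I^\circ\to E_I^\circ$, given by $z^{m_I}u=1$ where $f=u\prod y_i^{m_i}$. The formula of Denef and Loeser \cite{DL} reads $\psi_f=\sum_I(1-\LL)^{|I|-1}[\tilde E_I^\circ]$. Let $P_I\to E_I^\circ$ be the complement of the coordinate hyperplanes in the projectivized normal bundle. This is a $\Gm^{|I|-1}$-torsor, so
\begin{equation}\label{eq-DL}
\psi_f=\sum_{I\neq\varnothing}(-1)^{|I|-1}[\tilde E_I^\circ\times_{E_I^\circ}P_I].
\end{equation}
All the spaces here are $G$-equivariant. We show that their system is the required one.

Let a torus $T$ act through $G$. At a fixed point of $E_I^\circ$, let $\chi_i$ be its weight on the normal line to $E_i$. Since $f$ is invariant, $\sum m_i\chi_i=0$. The fibre of $P_I$ has a fixed point only if all the $\chi_i$ are equal, and hence zero. In that case the whole fibre of $\tilde E_I^\circ\times_{E_I^\circ}P_I$ is fixed, and $Y^T$ is transverse to $E_I^\circ$ at the point. If instead some $\chi_i\ne0$, then the component of $Y^T$ through the point lies in $E_i$.

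Let $Y'$ be the union of the components of $Y^T$ on which $f$ is not identically zero. We have shown that $Y'\to U^T$ is a log resolution of $f$ over the components of $U^T$ where $f$ is not identically zero. We have also shown that the fixed loci of the terms of \eqref{eq-DL} are the corresponding terms for $Y'$. The same description holds on a smooth atlas of $(U/G)_\alpha/H$. We conclude by applying the formula of Denef and Loeser on an atlas that is a $\GL(m)$-torsor, since pullback along such a torsor is injective.
\end{proof}

\begin{theorem}\label{thm-phi}
The system $\phi_{\X_\alpha/H}$ is geometric over $\ZZ$.
\end{theorem}

\begin{proof}
A Nisnevich cover has sections over the strata of some stratification. So we may assume that $\X=X/G$, with $X$ affine and $G=\GL(n)$. Embed $X$ in a representation $V$, with ideal $I$. The d-critical structure is an invariant element of $\mathcal{O}(V)/I^2$, which we lift to an invariant function $f$ on $V$.

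Let $R\subset I$ be a finite-dimensional subrepresentation generating $I$. Let $X_r\subset X$ be the locus where $d\colon R\to T_x^*V$ has rank $r$. It suffices to work over each $X_r/G$.

Let $U\subset V\times\mathrm{Gr}(r,R)$ consist of the pairs $(v,P)$ such that the functions in $P$ vanish at $v$ and $d\colon P\to T_v^*V$ is injective. This is a smooth $G$-variety. Its closed subscheme $X'=U\times_VX$ is open in $X\times\mathrm{Gr}(r,R)$, so $p\colon X'\to X$ is smooth.

Along $X'_r=p^{-1}(X_r)$, the tangent spaces of $X'$ and $U$ have the same dimension. At such a point, any function representing the d-critical structure gives a critical chart in a neighbourhood \cite[Proposition~2.7]{Jd}. Replace $U$ by the largest open subset on which $X'=\Crit(f|_U)$. It is $G$-stable and contains $X'_r$, and the Hessian vanishes along $X'_r$.

The fibre of $X_r'\to X_r$ is the space of complements to $\ker d$ in $R$. So this morphism is a torsor under an equivariant vector bundle $E$.

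These properties pass to fixed loci of tori. The stack $(X'/G)_\alpha$ is smooth over $\X_\alpha$, and is the critical locus of $f$ on $(U/G)_\alpha$. The Hessian vanishes along $(X'_r/G)_\alpha$, which is a torsor under $E^\fix$ over $(X_r/G)_\alpha$. So over $(X_r/G)_\alpha/H$ we have
\[
\phi_{\X_\alpha/H}=\LL^{-\rk E^\fix}\cdot p_!(1-\psi_f),
\]
where $\psi_f$ is taken on $(U/G)_\alpha/H$ and restricted to the torsor. Now apply Lemmas~\ref{lem-rank} and~\ref{lem-nearby}.
\end{proof}

\begin{theorem}\label{thm-dt}
For every stability measure $\mu$, we have $D_k^\circ\cdot\DT^{(k),\mot}_\X(\mu)\in\OO^\mon(\KK;A)$. If all stabilizers of $\X$ are connected, then $\chi(\DT_\X^{(k),\mot}(\mu))=\DT_\X^{(k)}(\mu)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-main}, $D_k^\circ\,(\LL-1)^k\epsilon_\X^{(k)}(\mu)$ is an $A[\LL^{\pm1}]$-linear combination of classes $[\Y]$ with finite stabilizers. By Theorem~\ref{thm-phi} and \eqref{eq-phi}, $\LL^{-k/2}\nu_\X^\mot$ is a $\ZZ[\LL^{\pm1}]$-linear combination of representable classes $[\Z]$. Each $\Y\times_\X\Z$ has finite stabilizers, which proves the first statement.

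The Euler characteristic of the class of a stack with finite stabilizers is that of its coarse space, taken stratum by stratum. On coarse spaces, the fibre of $\Y\times_\X\Z\to\Y$ at a point $y$ over $x$ is $\Z_x/\Aut(y)$. If $\Aut(x)$ is connected, then $\Aut(y)$ acts trivially on the cohomology of $\Z_x$, so this fibre has Euler characteristic $\chi(\Z_x)$. We may therefore replace $\LL^{-k/2}\nu_\X^\mot$ by its fibrewise Euler characteristic $(-1)^k\nu_\X$. This gives the definition of $\DT_\X^{(k)}(\mu)$ in \cite[\S6.1.4]{BIK}.
\end{proof}

\subsection{Symmetric stacks}

\begin{para}[The sign torsor]
A virtual bundle $E$ is \emph{symmetric} if on every stack of graded points, its weight spaces satisfy $\rk E_\lambda=\rk E_{-\lambda}$. For the rest of the paper, $\X$ is symmetric, that is, $\EE$ is symmetric on each stratum.

A \emph{polarization} of a face $\alpha$ is a set $\Pi\subset F_\alpha^\vee\setminus\{0\}$ containing exactly one element of each pair $\pm\lambda$. For a symmetric $E$, define a $\mu_2$-torsor $\sgn(E)$ as follows. Each polarization gives a section, and the sections given by $\Pi$ and $\Pi'$ differ by the sign $\prod_{\lambda\in\Pi\setminus\Pi'}(-1)^{\rk E_\lambda}$. The group $H$ permutes the polarizations, so this torsor descends to the quotient by $H$. It is trivial when $H=1$. For smooth stacks, compare the cotangent sign representation of \cite{BDIKP}.

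Define the \emph{equivariant Behrend functions} by
\[
\nu_{\alpha,H}=\LL^{-\rk\EE^\fix/2}\cdot\Upsilon(\tot^*Q\otimes\sgn(\EE))\cdot\phi_{\X_\alpha/H}\in\Mh^\mon(\X_\alpha/H;\ZZ).
\]
By \eqref{eq-phi}, this is the motivic Behrend function of $\X_\alpha/H$ for an orientation given stratum by stratum.
\end{para}

\begin{theorem}\label{thm-nu}
The system $\nu_{\alpha,H}$ is special, and geometric over $\ZZ$.
\end{theorem}

\begin{proof}
The isomorphism $\X_{\alpha^\spc}\simeq\X_\alpha$ identifies the d-critical structures, and the fixed parts of $T_\X$ and $\mathfrak{g}$. So the non-zero weights of these bundles on $\alpha^\spc$ remain non-zero on $\alpha$. A polarization of $\alpha$ then polarizes these weights, which identifies the two sign torsors equivariantly. Hence the system is special.

For a symmetric virtual bundle $E$, consider the system $\vartheta(E)=\LL^{\rk E^\fix/2}\,\Upsilon(\sgn(E))$. It turns sums into products. The system $\tot^*\Upsilon(Q)$ is geometric because $Q$ is finite étale. By Theorem~\ref{thm-phi}, it remains to show that $\vartheta(-\EE)$ is geometric.

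First let $(E,q)$ be an orthogonal bundle on a smooth stratum $U/\GL(n)$. A polarization gives a maximal isotropic subbundle of $E^\mov$, and hence an orientation of $E^\mov$. Two maximal isotropic subspaces give the same orientation exactly when their intersection has even codimension in each. So $\sgn(E)\simeq\ori(E^\mov)$, and \eqref{eq-quadric} gives
\[
\vartheta(E)=\tot^*\Upsilon(\ori(E))\cdot(1-\psi_{q|E^\fix}).
\]
This is geometric by Lemma~\ref{lem-nearby}. So is $\vartheta(-E)=\LL^{-\rk E^\fix}\vartheta(E)$, by Lemma~\ref{lem-rank}.

The Adams operation $\Psi^m$ multiplies all weights by $m$, so $\vartheta(\Psi^m\EE)=\vartheta(\EE)$. By noetherian induction, it suffices to show that some $\Psi^m\EE$ is a difference of orthogonal bundles near a generic point of any given stratum.

Let $\mathcal{G}$ be the residual gerbe at that point, let $\Gamma$ be its geometric stabilizer, and put $m=|\pi_0(\Gamma)|$. For $g\in\Gamma$, the semisimple part of $g^m$ lies in a torus. By symmetry, the character of $\Psi^m\EE$ takes the same value at $g$ and $g^{-1}$. The Grothendieck group of vector bundles on $\mathcal{G}$ is free on the simple objects, and characters separate its elements. So $\Psi^m\EE$ is an integer combination of bundles $W\oplus W^\vee$ and of self-dual simple bundles.

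Each of these bundles has a non-degenerate symmetric or alternating form. For a self-dual simple bundle, take a non-zero symmetric or alternating part of a non-zero bilinear form. For any bundle $W$ with such a form, both terms of $\Psi^2W=\operatorname{Sym}^2W-\Lambda^2W$ are orthogonal. Thus $\Psi^{2m}\EE$ is a difference of orthogonal bundles on $\mathcal{G}$. The finitely many bundles, forms and exact sequences involved extend to an open substack of the stratum.
\end{proof}

\subsection{BPS invariants}

\begin{para}[Definition]
Let $\alpha$ be a special face and let $H\subset\Aut(\alpha)$. Let $\mathsf{C}(\alpha,H)$ be the groupoid of chains
\[
\tau=(\alpha=\alpha_0\to\alpha_1\to\dots\to\alpha_n),\qquad n\ge0,
\]
of non-invertible morphisms of special faces, where an isomorphism of chains must act on $\alpha$ by an element of $H$. It has finitely many isomorphism classes, and sums over it will run over these classes. The group $\Aut(\tau)$ is a subgroup of $\Aut(\alpha_n)$ and maps to $H$. Put
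\[
B_{\alpha,H}=\sum_{\tau\in\mathsf{C}(\alpha,H)}(-1)^n\int_{\X_{\alpha_n}/\Aut(\tau)}e_H\cdot\nu_{\alpha_n,\Aut(\tau)},
\]
and define $\BPS_{\alpha,H}=\LL^{-\dim\alpha/2}\,\Delta(H,F_\alpha)\,B_{\alpha,H}$. For $\alpha=\alpha_\ce$ the group $H$ is trivial, and the class
\[
\BPS_\X=(\LL^{1/2}-\LL^{-1/2})^{\crk\X}\,B_{\alpha_\ce,1}
\]
is defined with integer coefficients.
\end{para}

\begin{theorem}\label{thm-integrality}
We have $\BPS_{\alpha,H}\in\OO^\mon(\KK;\QQ)$ and $\BPS_\X\in\OO^\mon(\KK;\ZZ)$. In particular, $\chi(\BPS_\X)$ is an integer.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-nu}, write the system $\nu$ as $\sum_ia_i[\Z_i]$. The stacks $(\Z_i)_{\alpha_n}/\Aut(\tau)$ are representable over $\X$, since $\Aut(\alpha_n)$ acts freely on homomorphisms with finite kernel. Let $b$ be the geometric system of
\[
\sum_{\tau\in\mathsf{C}(\alpha,H)}\sum_i(-1)^na_i\cdot e_H[(\Z_i)_{\alpha_n}/\Aut(\tau)].
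\]
Then $\int_\X b_0=B_{\alpha,H}$. We compute $b_{\eta,K}$ for a non-degenerate face $\eta$.

We have $(\Z_{\alpha_n})_\eta=\coprod_\theta\Z_\theta$, where $\theta$ runs over the faces on $F_{\alpha_n}\oplus F_\eta$ restricting to $\alpha_n$ and $\eta$. Giving $\theta$ is the same as giving the special face $\omega=\theta^\spc$ with morphisms $\alpha_n\to\omega\leftarrow\eta$, subject to $\omega=\alpha_n\vee\eta$. Here $\vee$ denotes the smallest special subface containing both images. Since $\nu$ is special,
\begin{equation}\label{eq-mackey}
b_{\eta,K}=\sum_\xi(-1)^n\,\pi_!(e_H\cdot\nu_{\omega,\Aut(\xi)}).
\end{equation}
The sum is over isomorphism classes of diagrams
\[
\xi=(\alpha=\alpha_0\subsetneq\dots\subsetneq\alpha_n\subset\omega\supset\eta),\qquad\omega=\alpha_n\vee\eta.
\]
An isomorphism of diagrams acts on $\alpha$ by an element of $H$, and includes an element of $K$ acting on $\eta$. The morphism $\pi$ is the projection $\X_\omega/\Aut(\xi)\to\X_\eta/K$.

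Suppose that $\eta\not\subset\alpha$ inside $\omega$. Let $j$ be the largest index with $\eta\not\subset\alpha_j$. If $\alpha_j\vee\eta$ belongs to the chain, delete it. Otherwise, insert it after $\alpha_j$. This operation preserves $j$, $\omega$ and the condition $\omega=\alpha_n\vee\eta$, and it is an involution. It preserves $\Aut(\xi)$ with its maps to $H$ and $K$, because $\alpha_j\vee\eta$ is determined by the other data. It changes $n$ by one. So all these terms cancel in \eqref{eq-mackey}.

In the remaining terms, $\eta\subset\alpha$. Such a term vanishes after multiplication by $e_K$, unless $\Aut(\xi)$ surjects onto both $H$ and $K$. In that case $\Delta(K,F_\eta)=\Delta(\Aut(\xi),F_\eta)$ divides $\Delta(\Aut(\xi),F_\alpha)=\Delta(H,F_\alpha)$. Theorem~\ref{thm-local}(i) now gives the first statement.

When $\alpha=\alpha_\ce$, the computation holds over $\ZZ$. It shows that $b_{\eta,K}=0$ unless $\eta$ maps to $\alpha_\ce$. Theorem~\ref{thm-local}(ii) gives the second statement.
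\end{proof}

\subsection{The multiple cover formula}

\begin{para}[Chamber measures]
A stability measure is \emph{supported on chambers} if every special cone of non-zero measure is the special closure of a ray. The measures of stability conditions on abelian categories have this property, as does the canonical measure on $\B G$; see \cite[Examples~4.1.6 and~4.1.7]{BIK} for their definitions.
\end{para}

\begin{lemma}\label{lem-identity}
Let $\lambda$ be a point of the component lattice, with the correspondence $\X_\lambda\xleftarrow{\mathrm{gr}}\X_\lambda^+\xrightarrow{\mathrm{ev}}\X$. Then $\nu_{\lambda,1}$ is the motivic Behrend function of $\mathfrak{X}_\lambda$ for its induced orientation, and $\mathrm{gr}_!\,\mathrm{ev}^*\nu_\X^\mot=\nu_{\lambda,1}$.
\end{lemma}

\begin{proof}
Let $\mathbb{T}$ be the tangent complex of $\mathfrak{X}$, restricted to $\mathfrak{X}_\lambda$. Under our assumptions, the main theorem of Bu \cite{Bu2} states that
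\[
\mathrm{gr}_!\,\mathrm{ev}^*\nu_\X^\mot=\LL^{\operatorname{vdim}(\mathfrak{X}_\lambda^+)/2}\cdot\nu^\mot_{\X_\lambda}.
\]
Here $\operatorname{vdim}(\mathfrak{X}_\lambda^+)=\rk\mathbb{T}_{>0}$. The induced orientation is $K_\X^{1/2}\otimes\det\mathbb{T}_{>0}$, using the isomorphism $\det\mathbb{T}_{<0}\simeq\det\mathbb{T}_{>0}$ given by the symplectic form.

On strata, the symplectic form identifies the cohomology bundles of $\mathbb{T}$ with $\mathfrak{g},T_\X,T_\X^\vee,\mathfrak{g}^\vee$, compatibly with the weights. This identification gives the distinguished square root of \S\ref{para-phi}, up to a locally constant scalar. Such a scalar is a square in $\KK$, so it does not affect the torsors. We also get $\mathbb{T}_{>0}=\EE_{>0}-(\EE_{<0})^\vee$, which has determinant $\det\EE^\mov$ and has rank zero by symmetry.

So the distinguished root $(\det\EE)^{-1}$ for $\X$ induces the distinguished root $(\det\EE^\fix)^{-1}$ for $\X_\lambda$. Hence the induced orientation has torsor $\tot^*Q$, and \eqref{eq-phi} gives the result.
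\end{proof}

\begin{theorem}\label{thm-cover}
If $\mu$ is supported on chambers, then for every $k\ge0$,
\[
\int_\X\epsilon_\X^{(k)}(\mu)\cdot\nu_\X^\mot=\sum_\alpha\ \sum_{\substack{H\subset\Aut(\alpha)\\ \dim F_\alpha^H=k}}\frac{B_{\alpha,H}}{[\Aut(\alpha):H]} .
\]
\end{theorem}

This is the formula of Theorem~C, by the definition of $\BPS_{\alpha,H}$.

\begin{proof}
For a special face $\gamma$, put $I_\gamma=\int_{\X_\gamma}\nu_{\gamma,1}$. Let $x_\gamma$ be the sum of $(-1)^nI_{\alpha_n}/|\Aut(\tau)|$ over $\tau\in\mathsf{C}(\gamma,\Aut(\gamma))$. Removing the first face of a chain gives
\begin{equation}\label{eq-mobius}
I_\gamma=\sum_{\gamma'}|\Hom(\gamma,\gamma')|\cdot x_{\gamma'} .
\end{equation}
The matrix of this relation is triangular with non-zero diagonal, so the relation determines the $x_\gamma$.

By \cite[\S5.2.3]{BIK}, $\epsilon^{(k)}_\X(\mu)$ is a sum over isomorphism classes of chains $\tau$ with $\dim\alpha_0=k$, and over special cones $\sigma_i\subset\alpha_i$ of full dimension. Each term is $(-1)^n\mu(\sigma_0)\cdots\mu(\sigma_n)/|\Aut(\tau)|$ times a Hall induction of $[\X_{\alpha_n}]$.

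If $\mu(\sigma_i)\ne0$, then $\sigma_i$ is the special closure of the ray through some $\lambda_i$. By associativity \cite[\S3.4.4]{BIK}, the Hall induction is then the composite of the operators $\mathrm{ev}_!\,\mathrm{gr}^*$ for the $\lambda_i$ on the stacks $\X_{\alpha_{i-1}}$, where $\X_{\alpha_{-1}}=\X$. These stacks, with their induced orientations, again satisfy our assumptions.

By Lemma~\ref{lem-identity} and the projection formula, applied $n+1$ times, the integral of this Hall induction against $\nu_\X^\mot$ is $I_{\alpha_n}$. The measures of the cones in each $\alpha_i$ add up to $1$. Hence
\begin{equation}\label{eq-x}
\int_\X\epsilon_\X^{(k)}(\mu)\cdot\nu_\X^\mot=\sum_{\dim\gamma=k}x_\gamma .
\end{equation}

For $P\subset\Aut(\alpha)$, let $B'_{\alpha,P}$ be defined like $B_{\alpha,P}$, but without the idempotent. For $H\subset P$, the union of the stacks $\X_{\alpha_n}/\Aut(\tau)$ over $\mathsf{C}(\alpha,H)$ is the base change along $\B H\to\B P$ of the union over $\mathsf{C}(\alpha,P)$. So \eqref{eq-burnside} gives $B'_{\alpha,P}=\sum_{H\subset P}B_{\alpha,H}/[P:H]$.

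Let $j\colon\gamma\to\alpha$ run over morphisms to special faces, up to isomorphism of the target, and let $P_j\subset\Aut(\alpha)$ be the stabilizer of $j$. Then $I_\gamma=\sum_jB'_{\alpha,P_j}$, because the terms with $j$ invertible and $n\ge1$ cancel those with $j$ not invertible. The class of $j$ contains $[\Aut(\alpha):P_j]$ morphisms, and $H\subset P_j$ means that $j$ factors through $\alpha^H$. Therefore
\[
I_\gamma=\sum_\alpha\sum_{H\subset\Aut(\alpha)}|\Hom(\gamma,\alpha^H)|\cdot\frac{B_{\alpha,H}}{[\Aut(\alpha):H]} .
\]
Each $\alpha^H$ is special, by Lemma~\ref{lem-fixed}. Comparing with \eqref{eq-mobius}, we see that $x_\gamma$ is the sum of $B_{\alpha,H}/[\Aut(\alpha):H]$ over the pairs with $\alpha^H\simeq\gamma$. Substituting this in \eqref{eq-x} completes the proof.
\end{proof}

\begin{para}[Example]\label{para-G2-proof}
For $\X=\B G_2$, the special faces are the origin, two lines with Levi subgroup $\GL(2)$, and the plane. In the Hodge--Deligne realization, the corresponding integrals are
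\[
I_0=\frac{\LL}{(\LL^2-1)(\LL^6-1)},\qquad I_1=\frac{\LL}{(\LL-1)(\LL^2-1)},\qquad I_2=\frac{\LL}{(\LL-1)^2}.
\]
Each line has $2$ automorphisms and $6$ morphisms to the plane, which has $12$ automorphisms. Solving \eqref{eq-mobius} gives $\DT^{(0),\mot}_\X=I_0-I_1+\frac5{12}I_2$, which is the series in \S\ref{para-G2}.
\end{para}

\end{document}
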